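\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textsl{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf All the universal $R$-matrices for\\[2mm]
non-standard quantum $sl(2,\R)$\\[2mm]
and for quantum semisimple algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The universal $R$-matrix found by Ballesteros and Herranz for the Jordanian deformation of $sl(2,\R)$ is shown to be unique up to a central factor. More generally, for any quantization of any semisimple Lie algebra, every invertible solution of the quantum Yang--Baxter equation that intertwines the coproduct with its opposite is a central multiple of a quasitriangular structure. For simple Lie algebras the solutions with spectral parameters are also classified. Further solutions appear only for $sl(n)$, and all of them come from the evaluation homomorphisms.
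\end{abstract}

\bigskip

Since the work of Yang and Baxter \cite{Yang,Baxter}, the construction of exactly solvable models has been based on the quantum Yang--Baxter equation (YBE)
\begin{equation}
\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12}.\label{ybe}
\end{equation}
Quantum algebras make it possible to solve this equation in all representations at once. Given a Hopf algebra $\cA$, one looks for an invertible $\cR\in\cA\ot\cA$ with
\begin{equation}
\cR\,\Delta(X)=\Delta^{\rm op}(X)\,\cR,\qquad X\in\cA.\label{int}
\end{equation}
As in \cite{BH}, an invertible solution of (\ref{ybe}) and (\ref{int}) will be called a \emph{universal $R$-matrix} for $\cA$. It is a \emph{quasitriangular structure} if
\begin{equation}
(\Delta\ot\id)\cR=\cR_{13}\cR_{23},\qquad(\id\ot\Delta)\cR=\cR_{13}\cR_{12},\label{hex}
\end{equation}
and a triangular one if moreover $\cR_{21}\cR=1$. Drinfel'd observed that (\ref{int}) and (\ref{hex}) imply (\ref{ybe}) \cite{Dr86}. We are concerned with the converse.

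Ballesteros and Herranz \cite{BH} proved that the non-standard (Jordanian) quantum algebra $U_zsl(2,\R)$ has a universal $R$-matrix which is a product of two exponentials. Existence is by now well understood. Their matrix comes from the Jordanian twist \cite{GGS,Og}, every triangular classical $r$-matrix is quantized by a twist \cite{Dr83}, and many twists of higher rank are known explicitly \cite{KLM,KLO,BGNT}.

The uniqueness theorems known to us assume more than (\ref{ybe}) and (\ref{int}). They require either that $\cR$ lie in a product of opposite Borel subalgebras \cite{KT}, or the relations (\ref{hex}) \cite{Ga,Sch}, or, in the presence of a spectral parameter, a Yangian or quantum affine symmetry \cite{Dr85,Ji}. The closest work without such assumptions concerns $sl(2)$ in a fixed spin \cite{Ke,By1,By2}. In particular, Bytsko proved there that the permutation is a rigid constant solution of the braid relation. The difficulty is that (\ref{int}) alone leaves an arbitrary factor from the commutant of $\Delta(\cA)$. In this letter we find all the solutions of (\ref{ybe}) and (\ref{int}), with no ansatz and no additional symmetry.

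\medskip

In the basis of \cite{BH}, the algebra $U_zsl(2,\R)$ is given by
\begin{gather*}
[A,A_+]=\frac{e^{2zA_+}-1}{z},\qquad[A,A_-]=-2A_-+zA^2,\qquad[A_+,A_-]=A,\\
\Delta(A_+)=1\ot A_++A_+\ot1,\qquad\Delta(X)=1\ot X+X\ot e^{2zA_+}\quad(X=A,A_-),
\end{gather*}
and the universal $R$-matrix obtained there is
\begin{equation}
\cR_z=\exp\{-zA_+\ot A\}\exp\{zA\ot A_+\}.\label{bh}
\end{equation}
The elements $J_3=A$, $J_+=(1-e^{-2zA_+})/2z$ and $J_-=A_--zA^2/2$ obey the undeformed commutation rules. If $\Delta_0$ is the coproduct for which they are primitive, then $\Delta=F\Delta_0F^{-1}$ and $\cR_z=F_{21}F^{-1}$, where $F=\exp\{-zA\ot A_+\}$ is the Jordanian twist.

In general, a \emph{twist} of $(\cA,\Delta)$ is an element $F\equiv1\pmod z$ such that $F_{12}(\Delta\ot\id)F=F_{23}(\id\ot\Delta)F$. Call this product $F_{123}$. If $\cR$ satisfies (\ref{int}) and $\cR^F=F_{21}\cR F^{-1}$, then
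\[
\cR^F_{12}F_{123}=F_{213}\cR_{12},\qquad\cR^F_{23}F_{123}=F_{132}\cR_{23}.
\]
So each side of (\ref{ybe}) for $\cR^F$ is the same side for $\cR$, multiplied by $F_{321}$ on the left and by $F_{123}^{-1}$ on the right. Hence $\cR\mapsto\cR^F$ is a bijection between the universal $R$-matrices for $\Delta$ and those for $F\Delta F^{-1}$. It respects central factors and quasitriangularity.

Now let $\g=\bigoplus\g_i$ be a complex semisimple Lie algebra with simple ideals $\g_i$, Cartan subalgebra $\h$ and nondegenerate invariant form $\langle\,,\rangle$. Let $\Omega=\sum\Omega_i\in\g\ot\g$ be the Casimir tensor, and choose root vectors with $\langle e_\gamma,e_{-\gamma}\rangle=1$. We write $U=U(\g)$, $Z$ for its centre, and
\[
\Theta=[\Omega_{12},\Omega_{23}]=[\Omega_{13},\Omega_{12}]=[\Omega_{23},\Omega_{13}]=\textstyle\sum\Theta_i .
\]
A \emph{quantization} of $\g$ is a topologically free Hopf algebra $\cA$ over $\C[[z]]$ with $\cA/z\cA=U$. All tensor products are completed.

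For simple $\g$, let $U_\hbar(\g)$ be the Drinfel'd--Jimbo algebra. We identify it as an algebra with $U[[\hbar]]$, by an isomorphism fixing $\h$ \cite{DrAC}. Its standard quasitriangular structure is denoted by $R$, and $\hbar$ is normalized so that
\[
M=R_{21}R=e^{\hbar\omega},\qquad\omega\equiv\Omega\pmod\hbar .
\]
A second quasitriangular structure is $R_{21}^{-1}=RM^{-1}$. For semisimple $\g$ we put $U_\hbar(\g)=\bigotimes U_{\hbar_i}(\g_i)$. The following normal form is a standard consequence of Drinfel'd's theory.

\begin{lemma}\label{normal}
After adjoining $z^{1/2}$ if necessary, every quantization of $\g$ is isomorphic to a twist of $U_\hbar(\g)$, with $\hbar_i^2\in z\C[[z]]$. The value $\hbar_i=0$ is allowed.
\end{lemma}

\begin{pf}
We use three facts from \cite{DrAC,DrQH}. Every quantization is twist equivalent to a quasi-bialgebra $(U[[z]],\Delta_0,\Phi)$ with $\Phi\equiv1\pmod z$ invariant. For $U_\hbar(\g)$ one can take $\Phi$ to be a series $\Phi_\tau=1+\sum\tau_i\Theta_i/24+\cdots$ in $\tau_i=\hbar_i^2$. Finally, the third cohomology of the invariant cobar complex of $U$ is $(\Lambda^3\g)^\g=\bigoplus\C\Theta_i$.

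Suppose that $\Phi=\Phi_\tau+z^m\psi+\cdots$ with $\tau_i\in z\C[[z]]$. By the pentagon equation $\psi$ is a cocycle, so $\psi=df+\sum c_i\Theta_i$ with $f$ invariant. Twisting by $1\pm z^mf$ and adding $24c_iz^m$ to $\tau_i$ removes $\psi$. The lemma follows by induction on $m$.
\end{pf}

We can therefore work with $\cA=U_\hbar(\g)$ and, renaming $z^{1/2}$, with $\hbar_i\in z\C[[z]]$. The Jordanian algebra corresponds to $\hbar=0$.

We shall also allow $\cR=\cR(x,y)$ to depend on two points of a connected complex domain. Each coefficient of its expansion in $z$ is then a meromorphic function with values in a finite dimensional subspace of $U\ot U$. Subscripts carry the parameters, so that $\cR_{ij}$ stands for $\cR_{ij}(x_i,x_j)$, and likewise for scalar functions. Central factors are invertible central elements of $\cA\ot\cA$ and may depend on $x,y$ in the same way. Twisting works as before. The parameter dependence will be governed by the quadric
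\begin{equation}
a_{12}a_{23}=a_{13}(a_{12}+a_{23}+\hbar).\label{quad}
\end{equation}

\begin{lemma}\label{series}
Let $\g$ be simple, and regard $\hbar$, $a$ and the $a_{ij}$ as variables of degree one, subject to (\ref{quad}).

(a) The series $R^0(a)=Re^{a\omega}$ satisfies (\ref{int}), and the elements $R^0_{ij}(a_{ij})$ satisfy (\ref{ybe}) up to terms of degree at least four.

(b) For $\g=sl(n)$ there is a series $R^+(a)\in(U\ot U)[[\hbar,a]]$ which satisfies (\ref{ybe}) and (\ref{int}) exactly and agrees with $R^0(a)$ in degrees zero and one.
\end{lemma}

The proof is given below. The series $R^+$ is the known evaluation of the quantum affine $R$-matrix, suitably normalized and expanded. We put $R^-=(\theta\ot\theta)R^+$, where $\theta$ is the diagram automorphism of $U_\hbar(sl(n))$. Thus $R^-=R^+$ for $n=2$.

By a \emph{spectral function} we mean a series
\[
\varphi(x)=z^{-k}\bigl(\varphi_0(x)+z\varphi_1(x)+\cdots\bigr),\qquad k\geq1,\quad\hbar=O(z^k),
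\]
where $\varphi_0$ is a non-constant scalar meromorphic function and the other $\varphi_j$ are meromorphic with values in $Z$. Substitution shows that (\ref{quad}) is solved by the central element of order $z^k$
\begin{equation}
a_\varphi(x,y)=\frac{1+\hbar\,(1\ot\varphi(y))}{\varphi(x)\ot1-1\ot\varphi(y)}.\label{aphi}
\end{equation}

Our results are the following.

\begin{proposition}\label{P1}
Let $\cA$ be any quantization of a real or complex semisimple Lie algebra. The universal $R$-matrices for $\cA$ are exactly the products of a central factor and a quasitriangular structure, and this factorization is unique. If $\cA$ is triangular, there is only one universal $R$-matrix up to a central factor. In particular, those for $U_zsl(2,\R)$ are exactly the central multiples of (\ref{bh}).
\end{proposition}

\begin{proposition}\label{P2}
Let $\g$ be simple and $\cA=U_\hbar(\g)$, with $\hbar\in z\C[[z]]$ possibly zero. Up to a central factor, the invertible solutions $\cR(x,y)$ of (\ref{ybe}) and (\ref{int}) are:

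(i) $R$ and $R_{21}^{-1}$, if $\g$ is not isomorphic to any $sl(n)$;

(ii) $R$, $R_{21}^{-1}$ and $R^\pm(a_\varphi)$ with $\varphi$ a spectral function, if $\g=sl(n)$.
\end{proposition}

By Lemma \ref{normal}, Proposition \ref{P2} covers every quantization of a simple Lie algebra.

\medskip

We begin by rewriting the YBE. Let $R$ be any quasitriangular structure, $M=R_{21}R$ and $\cR=RQ$. Then (\ref{int}) says that $Q$ commutes with $\Delta(\cA)$. By (\ref{hex}), $Q_{12}$ commutes with $R_{13}R_{23}$, $Q_{23}$ commutes with $R_{13}R_{12}$, and $Q_{13}$ commutes with both $R_{12}R_{32}$ and $R_{23}R_{21}$. Setting $Q'_{13}=R_{23}^{-1}Q_{13}R_{23}$, we get
\begin{equation}
R_{12}^{-1}Q_{13}R_{12}=M_{23}Q'_{13}M_{23}^{-1}=M_{12}^{-1}Q'_{13}M_{12}.\label{conj}
\end{equation}
Move the factors $R_{ij}$ to the left on both sides of (\ref{ybe}) and cancel them. The YBE becomes
\begin{equation}
Y(Q):=Q_{12}\,Q'_{13}\,Q_{23}-Q_{23}\,M_{23}Q'_{13}M_{23}^{-1}\,Q_{12}=0.\label{Y}
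\end{equation}

We shall use the decomposition $U=Z\oplus U_+$, where $U_+=[\g,U]$, and the $(Z\ot Z)$-linear projection $E:U\ot U\to Z\ot Z$ that it defines. An invariant tensor killed by $E$ lies in $U_+\ot U_+$.

\medskip
\begin{pf}[Proof of Lemma \ref{series}]
(a) Put $\omega_*=M_{23}^{1/2}\omega'_{13}M_{23}^{-1/2}$. For $Q=e^{a\omega}$, the first term of (\ref{Y}) is
\[
e^{a_{12}\omega_{12}}\,e^{-\hbar\omega_{23}/2}\,e^{a_{13}\omega_*}\,e^{(a_{23}+\hbar/2)\omega_{23}},
\]
and the second is the same product in reverse order. Reversal preserves the odd terms of the Campbell--Hausdorff series and changes the sign of the even ones. Up to degree four, the two logarithms therefore differ by
\begin{equation}
a_{12}a_{13}[\omega_{12},\omega_*]+a_{12}a_{23}[\omega_{12},\omega_{23}]+a_{13}(a_{23}+\hbar)[\omega_*,\omega_{23}].\label{bch}
\end{equation}
Now $\omega_{12}$ commutes with $(\Delta\ot\id)M=M_{23}M'_{13}=M_{23}^{1/2}e^{\hbar\omega_*}M_{23}^{1/2}$. By (\ref{conj}), $\omega_*$ commutes with $M_{23}^{1/2}M_{12}M_{23}^{1/2}$. Taking logarithms of these symmetric products gives
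\[
[\omega_{12},\omega_*]\equiv[\omega_*,\omega_{23}]\equiv-[\omega_{12},\omega_{23}]\pmod{\hbar^2}.
\]
By (\ref{quad}), the expression (\ref{bch}) has no terms of degree less than four.

(b) Apply Jimbo's evaluation homomorphism \cite{Ji} to the universal $R$-matrix of the quantum loop algebra of $sl(n)$ \cite{Dr86,FR}. The result is a series $\rho(u)\in(U\ot U)[[\hbar,u]]$ which satisfies (\ref{int}), satisfies (\ref{ybe}) when $u_{13}=u_{12}u_{23}$, and equals $R\,(1+\hbar u\Omega/(1-u))$ modulo $\hbar^2$. It also intertwines the two coproducts of the affine generator $e_0$.

Write $\Delta=W\Delta_0W^{-1}$ with $W\equiv1\pmod\hbar$ \cite{DrAC}. Then $G=W^{-1}R^{-1}\rho W$ is $\g$-invariant. After division by the central factor $E(G)$ we have $G=1+\sum_{j\geq1}\hbar^jG_j(u)$ with $E(G_j)=0$. The relation for $e_0$ takes the form
\[
G\,(uX_1+X_2)=(uX_3+X_4)\,G .
\]
Here the $X_i$ do not depend on $u$, and modulo $\hbar$ we have $X_1\equiv X_3\equiv f\ot1$ and $X_2\equiv X_4\equiv1\ot f$, with $f$ a lowest root vector. Hence $(u-1)[G_j,f\ot1]$ is a linear expression in $1,G_1,\dots,G_{j-1}$ whose coefficients have degree at most one in $u$.

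The map $s\mapsto[s,f\ot1]$ is injective on invariant tensors with $E(s)=0$, because $\{X\in\g:[s,X\ot1]=0\}$ is an ideal. By induction, $G_j$ is a polynomial of degree at most $j$ in $u/(1-u)$. So $\hbar^jG_j$ is a form of degree $j$ in $\hbar$ and $a=\hbar u/(1-u)$.

Define $R^+(a)=RWGW^{-1}$. Each homogeneous component of (\ref{ybe}) holds at the points $a_{ij}=\hbar u_{ij}/(1-u_{ij})$ with $u_{13}=u_{12}u_{23}$. These points are dense in the irreducible quadric (\ref{quad}), which proves the claim.
\end{pf}

The rigidity comes from the next lemma. From now on the degree of an element of $U$ refers to the standard filtration, whose associated graded algebra is the Poisson algebra $S(\g)=\C[\g]$. A $\g$-equivariant linear map $K:\g\to U$ is called \emph{trivial} if $K(X)=CX$ for some $C\in Z$. By Kostant's theorem on exponents \cite{Ko}, $\g$ occurs in $S^2(\g)$ only when $\g=sl(n)$ with $n\geq3$, and then exactly once. In that case let $K_0(X)\in U$ be the symmetrization of the polynomial $\xi\mapsto\mathrm{tr}(X\xi^2)$. For the other simple algebras put $K_0=0$.

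\begin{lemma}\label{poisson}
(a) A finite dimensional Poisson commutative $\g$-submodule of $S(\g)$ consists of invariants.

Let moreover $\g$ be simple and $K:\g\to U$ equivariant, and let $h,h'$ range over $\h$.

(b) If all $[K(h),K(h')]$ vanish, then $K$ is trivial. If they all have degree at most three, then $K$ is the sum of a trivial map and a scalar multiple of $K_0$.

(c) If $K_0\neq0$ and all $[K(h),K_0(h')]+[K_0(h),K(h')]$ vanish, then $K$ is trivial.
\end{lemma}

\begin{pf}
Let $\xi\in\h$ be regular. For polynomials $f,f'$ on $\g$, and for an equivariant polynomial map $\Psi$ from $\g$ to a finite dimensional module,
\begin{equation}
\{f,f'\}(\xi)=\sum_\gamma\gamma(\xi)\,df_\xi(e_{-\gamma})\,df'_\xi(e_\gamma),\qquad
d\Psi_\xi(e_\gamma)=-\frac{e_\gamma\Psi(\xi)}{\gamma(\xi)}.\label{pb}
\end{equation}

(a) Let $V$ be the submodule and $\Psi:\g\to V^*$ the evaluation map. The vector $w=\Psi(\xi)$ has weight zero, and (\ref{pb}) gives $\sum_\gamma\gamma(\xi)^{-1}e_{-\gamma}w\ot e_\gamma w=0$. The summands have different weights in the first factor, so for each $\gamma$ either $e_\gamma w=0$ or $e_{-\gamma}w=0$. For a vector of weight zero in a finite dimensional $sl(2)$-module, each of these implies the other. Thus $w$ is invariant. Since the conjugates of such $\xi$ are dense, $V^*$ is spanned by invariants.

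(b), (c) Take $K'=K$ in (b) and $K'=K_0$ in (c). Write the leading symbols of $K(X)$ and $K'(X)$ as $\langle X,\Psi(\xi)\rangle$ and $\langle X,\Psi'(\xi)\rangle$. We claim that if
\begin{equation}
\{\langle h,\Psi\rangle,\langle h',\Psi'\rangle\}+\{\langle h,\Psi'\rangle,\langle h',\Psi\rangle\}=0\qquad(h,h'\in\h),\label{symb}
\end{equation}
then $\Psi(\xi)=c(\xi)\xi$ for an invariant polynomial $c$.

For regular $\xi\in\h$ we have $\Psi(\xi)\in\h$. Put $j_\gamma=\gamma(\Psi(\xi))/\gamma(\xi)$, and define $j'_\gamma$ likewise. By (\ref{pb}), (\ref{symb}) and equivariance, the alternating form
\[
B(X,X')=\sum_\gamma B_\gamma\langle X,e_{-\gamma}\rangle\langle X',e_\gamma\rangle,\qquad B_\gamma=\gamma(\xi)j_\gamma j'_\gamma,
\]
vanishes on the submodule of $\Lambda^2\g$ generated by $\Lambda^2\h$. For roots with $\beta+\gamma+\delta=0$, its value on $e_\beta e_\gamma e_\delta\cdot(h\wedge h')$ is
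\[
-\langle[e_\beta,e_\gamma],e_\delta\rangle\,\bigl(\beta(h)\gamma(h')-\gamma(h)\beta(h')\bigr)\,(B_\beta+B_\gamma+B_\delta).
\]
Hence $B_\beta+B_\gamma+B_\delta=0$. We also have $\beta(\xi)j_\beta+\gamma(\xi)j_\gamma+\delta(\xi)j_\delta=0$, and the same for $j'$. Eliminating $j_\delta$ and $j'_\delta$ gives
\[
(j_\beta-j_\gamma)(j'_\beta-j'_\gamma)=0 .
\]
In (b) the two factors are equal. In (c) the second is nonzero, since $j'_{\epsilon_p-\epsilon_q}$ is a fixed nonzero multiple of $\xi_p+\xi_q$. In both cases $j_\beta=j_\gamma=j_\delta$. The Dynkin diagram is connected, so all the $j_\gamma$ coincide, by induction on the height. Thus $\Psi(\xi)=c(\xi)\xi$ on a dense subset of $\g$. The function $c$ is invariant, and it is a polynomial because its product with every coordinate is one. This proves the claim.

Consequently, whenever (\ref{symb}) holds, the degree $p$ of $K$ can be lowered by subtracting a trivial map. This does not change the commutators in the statement, since $K(h)$ and $K_0(h)$ commute with $\h$. If those commutators vanish, (\ref{symb}) holds at every stage and $K$ is trivial. Under the second hypothesis of (b), it holds as long as $2p-1>3$. We are then left with a map of degree at most two, which is a combination of $\id$ and $K_0$.
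\end{pf}

Note that for $sl(2)$ the first hypothesis of (b) is automatic, so every $K$ is trivial.

We can now find the leading term of a solution. Let $\g$ be semisimple, and let $R$ be obtained by choosing one of the two quasitriangular structures on each simple factor. Then $M=\prod M_i$ with $M_i=1+\hbar_i\Omega_i+O(\hbar_i^2)$, after changing the sign of some $\hbar_i$. The units of $U\ot U$ are scalars, so any invertible solution can be written as $\cR=cRQ$, where $c=E(R^{-1}\cR)$ is a central factor, $E(Q)=1$ and $Q\equiv1\pmod z$.

\begin{lemma}\label{first}
If $Q\neq1$, its first nonzero term after $1$ is of the form $z^k\sum\alpha^{(i)}\Omega_i$, with scalar functions $\alpha^{(i)}(x,y)$. Whenever $\alpha=\alpha^{(i)}$ is nonzero, we have $\hbar_i=\eta z^k+O(z^{k+1})$ for some $\eta=\eta_i\in\C$, and
\begin{equation}
\alpha_{12}\alpha_{23}=\alpha_{13}(\alpha_{12}+\alpha_{23}+\eta).\label{alpha}
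\end{equation}
\end{lemma}

\begin{pf}
Write $Q=1+z^kr+\cdots$ with $r\neq0$. Then $r$ is invariant and lies in $U_+\ot U_+$. For a set $I$ of simple ideals, let $E_I$ project $U(\g_i)$ onto its centre for every $i\in I$ and in every tensor factor. Call $i$ \emph{active} if $E_{\{i\}}Q\neq Q$. The $M_i$ with $i$ inactive can be dropped from (\ref{Y}).

Let $l$ be the least order in $z$ of an active $\hbar_i$, and suppose that $l<k$. Let $I$ be the set of active indices with $\hbar_i=\kappa_iz^l+\cdots$, $\kappa_i\neq0$. The element $E_IQ$ commutes with $\Delta(\cA)$, so $Q-E_IQ=z^ms+\cdots$ with $s\neq0$ invariant and $E_Is=0$. Since $l<k$,
\[
Y(E_IQ)=Y(E_IQ)-Y(Q)=z^{m+l}\sum_{i\in I}\kappa_i[(\Omega_i)_{23},s_{13}]+O(z^{m+l+1}).
\]
The left side is fixed by $E_I$ and the displayed sum is killed by $E_I$, so the sum vanishes. Thus $s$ commutes with $1\ot\g_i$ for $i\in I$, and by invariance also with $\g_i\ot1$. This gives $s=E_Is=0$, a contradiction.

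Hence $\hbar_i=\eta_iz^k+\cdots$ for all active $i$. The coefficient of $z^{2k}$ in (\ref{Y}) gives
\begin{equation}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=\sum_{i\ \rm active}\eta_i[(\Omega_i)_{23},r_{13}].\label{cybe}
\end{equation}
Let $p$ be the degree of $r$ in the first factor, and $\bar r(x,y)\in S^p(\g)\ot U$ its symbol. Every term of (\ref{cybe}) except $[r_{12},r_{13}]$ has degree at most $p$ in that factor. If $p\geq2$, the part of degree $2p-1$ gives $\{\bar r_{12},\bar r_{13}\}=0$.

Fix a generic $x$. The elements $(\id\ot\ell)\bar r(x,y)$, for all $y$ and all $\ell\in U^*$, then span a nonzero Poisson commutative submodule of $S^p(\g)$. It contains no nonzero invariant, because $r\in U_+\ot U_+$. This contradicts Lemma \ref{poisson}(a), so $p=1$.

The same argument in the third factor of (\ref{cybe}) shows that $r$ has degree one in its second factor. Therefore $r\in(\g\ot\g)^\g=\bigoplus\C\Omega_i$, and (\ref{alpha}) is the coefficient of $\Theta_i$ in (\ref{cybe}).
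\end{pf}

\begin{pf}[Proof of Proposition \ref{P1}]
Central multiples of quasitriangular structures clearly satisfy (\ref{ybe}) and (\ref{int}). Conversely, let $\cR$ be a universal $R$-matrix for $U_\hbar(\g)$. Among the finitely many choices of $R$ above, take one for which the order $k$ of $Q-1$ is largest. Suppose that $Q\neq1$. The $\alpha^{(i)}$ are constants, so by (\ref{alpha}) each nonzero one equals $-\eta_i$. Switching the quasitriangular structure on those factors multiplies $Q$ by the corresponding $M_i$. This increases $k$, a contradiction. Hence $\cR=cR$.

If $R$ and $cR$ both satisfy (\ref{hex}), then $(\Delta\ot\id)c=c_{13}c_{23}$. So $c\equiv1\pmod z$, and the lowest term of $c-1$ is both primitive and central in its first factor. It must vanish, and the factorization is unique.

By Lemma \ref{normal} the result holds for any quantization over $\C[[z^{1/2}]]$. By uniqueness, both factors are fixed by $z^{1/2}\mapsto-z^{1/2}$, and by complex conjugation in the real case. So they are defined over the original ring. Finally, a triangular structure must be the twist of one of the elements $R$ above. This forces $M=1$, so all $\hbar_i$ vanish and there is only one choice of $R$.
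\end{pf}

From now on $\g$ is simple and $R$ is the standard structure. The next lemma describes how two solutions with the same leading term can differ.

\begin{lemma}\label{lin}
Let $\hbar=\eta z^k+\cdots$, and let $\alpha\neq0,-\eta$ solve (\ref{alpha}). Let $Q$ and $\tilde Q$ commute with $\Delta(\cA)$, with
\[
Q=1+z^k\alpha\Omega+\cdots,\qquad\tilde Q-Q=z^ms+\cdots,\qquad m>k .
\]
If both satisfy (\ref{Y}) modulo $z^{m+k+1}$, there is a meromorphic family of equivariant maps $K_x:\g\to U$ such that
\begin{equation}
s=E(s)+\alpha(\alpha+\eta)\,(K_x\ot\id-\id\ot K_y)\,\Omega .\label{s}
\end{equation}
\end{lemma}

\begin{pf}
The tensor $s$ is invariant. Using this, the coefficient of $z^{m+k}$ in $Y(\tilde Q)-Y(Q)$ gives
\[
(\alpha_{23}-\alpha_{13})[s_{12},\Omega_{23}]+(\alpha_{12}+\alpha_{23}+\eta)[\Omega_{12},s_{13}]+(\alpha_{12}-\alpha_{13})[\Omega_{12},s_{23}]=0 .
\]
Put $s=E(s)+\alpha(\alpha+\eta)t$. By (\ref{alpha}), the three resulting scalar coefficients all equal $\alpha_{13}(\alpha_{12}+\eta)(\alpha_{23}+\eta)$, which is nonzero. Hence
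\begin{equation}
[t_{12},\Omega_{23}]+[\Omega_{12},t_{13}]+[\Omega_{12},t_{23}]=0.\label{t}
\end{equation}
Choose a decomposition $U_+=\g\oplus U'$ of $\g$-modules. Only the first term of (\ref{t}) has a component in $U'\ot U'\ot\g$. So the $U'\ot U'$ part of $t$ commutes with $1\ot\g$ and is zero. Therefore
\[
t=(L\ot\id+\id\ot L'+b)\,\Omega,
\]
with equivariant maps $L(x,y),L'(x,y):\g\to U'$ and a scalar $b(x,y)$. The components of (\ref{t}) in $U'\ot\g\ot\g$, $\g\ot U'\ot\g$ and $\g\ot\g\ot\g$ give, respectively,
\[
L(x_1,x_2)=L(x_1,x_3),\qquad L'(x_1,x_2)=-L(x_2,x_3),\qquad b_{12}+b_{23}=b_{13}.
\]
Thus (\ref{s}) holds with $K_x=L(x,x_0)+b(x,x_0)\,\id$, for a generic fixed $x_0$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{P2}]
The listed elements are solutions, by Lemma \ref{series}(b). Let $\cR$ be a solution which is not a central multiple of $R$ or $R_{21}^{-1}$, and take $k$, $\alpha\neq0$ and $\eta$ from Lemma \ref{first}.

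We have $\alpha\neq-\eta$. Otherwise $\hbar$ would have order exactly $k$ and $\cR$ would agree with a central multiple of $R_{21}^{-1}$ modulo $z^{k+1}$, contradicting Lemma \ref{first} applied to $R_{21}^{-1}$. Equation (\ref{alpha}) says that $1/\alpha$ is an additive cocycle if $\eta=0$, and that $\alpha/(\alpha+\eta)$ is a multiplicative cocycle if $\eta\neq0$. In both cases
\[
\alpha=\frac{1+\eta\varphi_0(y)}{\varphi_0(x)-\varphi_0(y)}
\]
for some non-constant $\varphi_0$. So, up to a central factor, $\cR\equiv R^0(a_\varphi)\pmod{z^{k+1}}$ with $\varphi=z^{-k}\varphi_0$. We shall improve this congruence order by order.

\emph{Step 1: trivial maps can be absorbed.} Suppose that
\begin{equation}
\cR=R^\bullet(a_\varphi)+z^ms+O(z^{m+1}),\qquad m>k,\label{close}
\end{equation}
where either $\bullet=0$ and $m\leq2k$, or $\bullet=\pm$. By Lemma \ref{series}(a), $R^0(a_\varphi)$ satisfies the YBE modulo $z^{4k}$. So Lemma \ref{lin} applies in both cases, and $s$ has the form (\ref{s}).

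Assume that $K_x=C(x)\,\id$ is trivial, and replace $\varphi$ by $\varphi-z^{m-2k}(1+\hbar\varphi)C$. This leaves $\varphi_0$ unchanged, and by (\ref{aphi}) it adds
\[
z^m\alpha(\alpha+\eta)\bigl(C(x)\ot1-1\ot C(y)\bigr)+O(z^{m+1})
\]
to $a_\varphi$. After dividing $\cR$ by $1+z^mE(s)$, we obtain (\ref{close}) with $m+1$ in place of $m$.

\emph{Step 2: a commutative family.} For a dominant weight $\mu$, let $h_\mu\in\h$ be dual to $\mu$. Let $\chi_\mu\in U^*$ be the diagonal matrix element at the highest vector of the irreducible module of highest weight $\mu$, and put $T_\mu=(\id\ot\chi_\mu)\cR$. By (\ref{int}), $\cR$ preserves weights. It therefore acts by the same invertible scalar on the product of two highest vectors and on the dual covector. Applying $\id\ot\chi_\mu\ot\chi_\nu$ to (\ref{ybe}) gives
\begin{equation}
[T_\mu(x_1,x_2),T_\nu(x_1,x_3)]=0.\label{TT}
\end{equation}
The $T_\mu$ commute with the commutative algebra $\mathcal Z=U(\h)Z$, so terms with coefficients in $\mathcal Z$ may be discarded in (\ref{TT}).

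Both $(\id\ot\chi_\mu)R$ and $(\id\ot\chi_\mu)R_{21}^{-1}$ lie in $U(\h)[[\hbar]]$, by the triangular form of $R$. Since $R^0(0)=R$ and $R^0(-\hbar)=R_{21}^{-1}$, the series $(\id\ot\chi_\mu)R^0(a)$ is divisible by $a(a+\hbar)$ modulo $\mathcal Z$. Its leading coefficient can be read off at $\hbar=0$ from $\frac12(\id\ot\chi_\mu)\Omega^2$. Thus, modulo $\mathcal Z$,
\begin{equation}
\begin{gathered}
(\id\ot\chi_\mu)R^0(a_\varphi)\equiv z^{2k}\alpha(\alpha+\eta)N(h_\mu)+O(z^{2k+1}),\\
N(h)=\tfrac12\sum_{\gamma>0}\gamma(h)\,e_{-\gamma}e_\gamma .
\end{gathered}\label{N}
\end{equation}
For $s$ as in (\ref{s}) we have, again modulo $\mathcal Z$,
\begin{equation}
(\id\ot\chi_\mu)s\equiv\alpha(\alpha+\eta)K_x(h_\mu).\label{Ks}
\end{equation}

We need two properties of $N$. First, for every equivariant $K$,
\[
[K(h),N(h')]=\tfrac12\sum_{\gamma>0}\gamma(h)\gamma(h')\bigl(e_{-\gamma}K(e_\gamma)-K(e_{-\gamma})e_\gamma\bigr)
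\]
is symmetric in $h,h'$. Hence
\begin{equation}
[K(h),N(h')]+[N(h),K(h')]=0.\label{KN}
\end{equation}
Second, if $\g\neq sl(2)$, the $N(h)$ do not all commute. Indeed, take adjacent simple roots $\beta,\gamma$ and put $\delta=-\beta-\gamma$. In the cubic symbol of $4[N(h),N(h')]$, the monomial $e_\beta e_\gamma e_\delta$ has coefficient
\[
\langle[e_{-\beta},e_{-\gamma}],e_{-\delta}\rangle\,(\beta\wedge\gamma-\gamma\wedge\delta-\delta\wedge\beta)(h,h'),
\]
and the form in parentheses equals $-\beta\wedge\gamma\neq0$.

\emph{Step 3: orders up to $2k$.} Consider (\ref{close}) with $\bullet=0$. If $m<2k$, then (\ref{N}), (\ref{Ks}) and the coefficient of $z^{2m}$ in (\ref{TT}) give $[K_x(h),K_x(h')]=0$ for all $h,h'$, since the $h_\mu$ span $\h$. By Lemma \ref{poisson}(b), $K_x$ is trivial, and Step 1 increases $m$.

We thus reach $m=2k$, possibly with $s=0$. The coefficient of $z^{4k}$ in (\ref{TT}) now says that the elements $K_x(h)+N(h)$ commute with one another. By (\ref{KN}), this means
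\begin{equation}
[K_x(h),K_x(h')]=-[N(h),N(h')].\label{yang}
\end{equation}
By Lemma \ref{poisson}(b), $K_x$ is the sum of a trivial map and $\kappa(x)K_0$, for a scalar function $\kappa$. If $\g$ is not any $sl(n)$, the left side of (\ref{yang}) vanishes and the right side does not. This proves (i).

For $\g=sl(n)$ with $n\geq3$, equation (\ref{yang}) fixes $\kappa^2$. So $\kappa=\pm\kappa_0$, with a constant $\kappa_0\neq0$ that does not depend on $\cR$. This applies also to the solutions $R^\pm(a_\varphi)$, which agree with $R^0(a_\varphi)$ modulo $z^{2k}$. The automorphism $\theta\ot\theta$ fixes $R^0(a)$. On $\g$, the map $\theta$ is $X\mapsto-X^{T}$ composed with an inner automorphism, so $\theta K_0\theta^{-1}=-K_0$. Hence $R^+$ and $R^-$ realize the two signs of $\kappa$.

Choose $\bullet=\pm$ with the same $\kappa$ as $\cR$. Then (\ref{close}) holds with $m=2k$ and a trivial map, and Step 1 gives $m>2k$. For $n=2$ we get the same conclusion, since every equivariant map is trivial.

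\emph{Step 4: higher orders.} Let (\ref{close}) hold with this choice of $\bullet$ and $m>2k$, and let $K_x$ now denote the map attached to the new $s$. Assume $n\geq3$. Both $\cR$ and $R^\bullet(a_\varphi)$ satisfy (\ref{TT}). For both of them, the leading term of $T_\mu$ modulo $\mathcal Z$ is $z^{2k}\alpha(\alpha+\eta)(\kappa K_0+N)(h_\mu)$. Subtract the two relations and take the coefficient of $z^{m+2k}$. By (\ref{Ks}) and (\ref{KN}),
\[
[K_x(h),K_0(h')]+[K_0(h),K_x(h')]=0 .
\]
So $K_x$ is trivial by Lemma \ref{poisson}(c). For $n=2$ it is trivial in any case.

Step 1 therefore applies for every $m$. The corrections to $\varphi$ and to the central factor are $O(z^{m-2k})$ and $O(z^m)$, so they converge. In the limit $\cR$ is a central multiple of $R^\bullet(a_\varphi)$, which proves (ii).
\end{pf}

Relation (\ref{yang}) is a form of the main defining relation of the Yangian, and Drinfel'd showed that the Yangian has an evaluation homomorphism onto $U(\g)$ only for $sl(n)$ \cite{Dr85}. What the proof adds is that this relation is forced by (\ref{ybe}) and (\ref{int}), and that all higher orders are then determined by $\varphi$.

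\medskip

For the Jordanian algebra the answer can be written in closed form. Take the trace form on $sl(2)$, and let $\mathcal C_z=\frac12J_3^2+J_+J_-+J_-J_+$, which is the quantum Casimir of \cite{BH}. Since the Bernoulli polynomial $B_{2m}(j+1)$ is invariant under $j\mapsto-1-j$, it equals $p_m(2j(j+1))$ for some polynomial $p_m$. Define
\begin{equation}
\cR_z(a)=\exp\{-zA_+\ot A\}\exp\{zA\ot A_+\}\exp\Bigl\{\sum_{m\geq1}\frac{a^{2m-1}}{m(2m-1)}\,p_m(\Delta\mathcal C_z)\Bigr\}.\label{closed}
\end{equation}
The identity $B_{2m}(j+1)-B_{2m}(j)=2mj^{2m-1}$ shows that the eigenvalues of the last factor on total spins $j$ and $j-1$ are in the ratio $(1+aj)/(1-aj)$. So (\ref{closed}) is the Jordanian twist of the solution of Kulish, Reshetikhin and Sklyanin \cite{KRS}, with additive parameter $1/a$.

That solution satisfies the YBE for any three spins, and hence in $U^{\ot3}$. Up to a central factor it has the properties of $R^+$ stated in Lemma \ref{series}(b), at $\hbar=0$, and the proof above used no others. Therefore \emph{the invertible solutions of (\ref{ybe}) and (\ref{int}) for the complexified Jordanian algebra are exactly the central multiples of (\ref{closed}), with $a=0$ or $a=(\varphi(x)\ot1-1\ot\varphi(y))^{-1}$}. In the two-dimensional representation, (\ref{closed}) is proportional to $\cR_z+aP$, with $P$ the permutation matrix. This is the twisted Yang matrix of \cite{KST}.

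Finally, Proposition \ref{P1} does not extend to arbitrary Lie algebras. Let $\g=sl(2,\R)\ltimes\R^2$, with translations $P_1,P_2$, and deform it by the Jordanian twist $F$. The tensor $q=P_1\ot P_2-P_2\ot P_1$ is invariant, and $q_{12},q_{13},q_{23}$ commute. Hence $F_{21}\exp\{zq^2\}F^{-1}$ is a universal $R$-matrix. Its first order term does not lie in $\g\ot\g+Z\ot Z$, so it is not a central multiple of any quasitriangular structure. We have not determined for which non-semisimple Lie algebras the converse of Drinfel'd's observation remains true.

\end{document}
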